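# Limits of $BC$-type Jacobi polynomials via Dunkl operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Okounkov and Olshanski on the limits of normalized $BC_n$ Jacobi polynomials as $n\to\infty$, for all values of the parameters allowed in that theorem. The polynomials are eigenfunctions of certain operators $H_1,H_2,\dots$, and we show that $H_r$, suitably rescaled, tends to the derivative with respect to the $r$th power sum. Every limit function is therefore the exponential of a linear form in the power sums. No use is made of the binomial formula, of interpolation polynomials or of Jack polynomials.

**Contents**

1. Introduction
   - 1A. $BC_n$ Jacobi polynomials
   - 1B. Statement of the main result
   - 1C. The method and related work
2. Dunkl operators and exponential formula
   - 2A. The operators $H_r$
   - 2B. Asymptotics of the operators
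   - 2C. Exponential formula
3. Sufficient conditions of regularity
4. Necessary conditions of regularity

References

## 1. Introduction

This paper concerns the Jacobi polynomials of the root system $BC_n$, indexed by partitions $\lambda(n)$ that grow with $n$. One normalizes them at the point $(1,\dots,1)$, restricts them to a fixed number of variables, and asks when they converge. For special values of the parameters, the answer describes how spherical functions of infinite-dimensional symmetric spaces arise from those of compact symmetric spaces.

Questions of this kind go back to the work of Vershik and Kerov [VK] on characters of the unitary groups. Okounkov and Olshanski treated the Jack polynomials in [OO1] and the Jacobi polynomials in [OO2]. Their proof of the main theorem of [OO2] is the only one we know for general parameters. It draws on the following results:

- the binomial formula and the tableau formula for the $BC_n$ interpolation polynomials [Ok];
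- Opdam's formula for the value of a Jacobi polynomial at the unit element;
- the evaluation formula and the Cauchy identity for Jack polynomials;
- the asymptotics of shifted symmetric functions [KOO].

The proof below needs none of these. It starts from the definition of the polynomials and uses only linear algebra and textbook analysis.

### 1A. $BC_n$ Jacobi polynomials

Let $\theta>0$ and $a\ge b\ge-\frac12$. Let $\varepsilon_1,\dots,\varepsilon_n$ be the standard basis of $\mathbb R^n$. The positive roots $\xi$ of $BC_n$ and their multiplicities $k_\xi\ge0$ are given by
$$
k_{\varepsilon_i\pm\varepsilon_j}=\theta\quad(i<j),\qquad k_{\varepsilon_i}=a-b,\qquad k_{2\varepsilon_i}=b+\tfrac12 .
$$
They determine a weight on the torus $\mathbb T^n$:
$$
\mathfrak w(z)=\prod_{\xi>0}|1-z^\xi|^{2k_\xi}
=\prod_{i<j}|z_i-z_j|^{2\theta}|1-z_iz_j|^{2\theta}\prod_i|1-z_i|^{2a+1}|1+z_i|^{2b+1}.
$$

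The *Jacobi polynomials* (see [HS], [Ma]) are Laurent polynomials
$$
\mathcal J_\lambda(z)=\sum_{\nu\in\mathbb Z^n}K_{\lambda\nu}z^\nu ,
$$
indexed by partitions $\lambda$ with at most $n$ parts. They are invariant under permutations and inversions of the variables, and pairwise orthogonal with weight $\mathfrak w$. They are also triangular: $K_{\lambda\lambda}=1$, and for a partition $\nu$ we have $K_{\lambda\nu}=0$ unless $\lambda-\nu$ is a sum of positive roots. Put
$$
\Phi_\lambda(z;\theta,a,b)=\mathcal J_\lambda(z)/\mathcal J_\lambda(1,\dots,1).
$$
The denominator is positive by Proposition 2.3 below.

We write $z_j=e^{\mathrm it_j}$ and work mostly in the coordinates
$$
y_j=\tfrac14(z_j+z_j^{-1}-2)=-\sin^2(t_j/2)\in[-1,0].
$$
Then $\mathcal J_\lambda$ is a symmetric polynomial in $y$ whose lexicographically leading monomial is $y^\lambda$. Up to a constant, the inner product is
$$
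\langle f,g\rangle=\int_{[-1,0]^n}fg\,w\,dy,\qquad
w(y)=\prod_{i<j}|y_i-y_j|^{2\theta}\prod_i(-y_i)^a(1+y_i)^b .
$$

### 1B. Statement of the main result

Fix $\theta>0$ and sequences $a_n\ge b_n\ge-\frac12$ with finite limits
$$
\bar a=\lim a_n/n,\qquad \bar b=\lim b_n/n .
$$
Set $\tau=2\theta+\bar a+\bar b$, so that $\tau\ge2\theta$. For each $n$ let $\lambda(n)$ be a partition with at most $n$ parts, and consider the functions
$$
\Phi_{\lambda(n)}(z_1,\dots,z_k,1,\dots,1;\theta,a_n,b_n). \tag{1.1}
$$

**Definition 1.1.** The sequence $\{\lambda(n)\}$ is called

1. *regular* if, for each $k$, the functions (1.1) converge uniformly on $\mathbb T^k$;
2. *infinitesimally regular* if, for each $k$, all their Taylor coefficients at $t=0$ converge;
3. *minimally regular* if, for $k=1$, they converge pointwise to a continuous function on $\mathbb T$.

**Definition 1.2.** The sequence $\{\lambda(n)\}$ is a *Vershik–Kerov (VK) sequence* if there are finite limits
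$$
\alpha_i=\lim\frac{\lambda(n)_i}n,\qquad \beta_i=\lim\frac{\lambda(n)'_i}n\quad(i\ge1),\qquad \delta=\lim\frac{|\lambda(n)|}n .
$$
Here $\lambda'$ is the conjugate partition. We put $\gamma=\delta-\sum_i(\alpha_i+\beta_i)$.

The first $m$ rows and the first $m$ columns of a diagram share at most $m^2$ boxes, so $\gamma\ge0$. Note also that $\beta_i\le1$. Attach to the VK parameters the nonnegative numbers
$$
A_i=\frac{\alpha_i(\tau+\alpha_i)}{\theta(\theta+\bar a)},\qquad
B_i=\frac{\beta_i(\tau-\theta\beta_i)}{\theta+\bar a},\qquad
G=\frac{\gamma\tau}{\theta+\bar a}
$$
and the function
$$
\phi(y)=e^{Gy}\prod_{i=1}^\infty\frac{1+B_iy}{(1-A_iy)^\theta}. \tag{1.2}
$$
Since $\sum(A_i+B_i)<\infty$, this function is holomorphic in a neighborhood of $[-1,0]$.

**Theorem 1.3** (Okounkov–Olshanski [OO2, Theorem 1.4]).

(i) *Each of the three properties in Definition 1.1 holds if and only if $\{\lambda(n)\}$ is a VK sequence.*

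(ii) *In that case the functions (1.1) tend to $\phi(y_1)\cdots\phi(y_k)$.*

With $y=(x-1)/2$, formula (1.2) is formula (1.11) of [OO2], except that the exponential factor is printed there as $e^{\gamma(x-1)}$. The two factors agree when $\bar a=\bar b$, in particular when $a_n,b_n$ are constant. Otherwise the printed factor is a misprint; see Remark 3.4.

### 1C. The method and related work

Let $p_r=\sum_i y_i^r$. We construct operators $H_r$ having the Jacobi polynomials as eigenfunctions, such that $n^{-2r}H_r$ tends to a nonzero multiple of $\partial/\partial p_r$. It follows that $\Phi_{\lambda(n)}$ is close to $\exp(\sum s_rp_r)$, where the $s_r$ are rescaled eigenvalues. This is Theorem 2.6. It holds for every sequence $\{\lambda(n)\}$, and both directions of Theorem 1.3 are deduced from it.

The algebraic ingredients have well-known sources. The operators $D_i$ below are Dunkl's [Du], and the $H_r$ are linear combinations of Heckman's integrals [He], written in the coordinates $y$. Their lift to the algebra of symmetric functions follows Sergeev and Veselov [SV]; see also Nazarov and Sklyanin [NS]. Eigenvalue formulas of the type (2.1) go back to Perelomov and Popov [PP]; for Jack polynomials, see Dunkl and Gorin [DG].

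The leading-order action of Dunkl operators for large $n$ has been used to study Bessel generating functions by Benaych-Georges, Cuenca and Gorin [BCG] and by Xu [Xu]. Yao [Ya], who works in the basis of power sums, is closest to §2B. Other approaches to related problems use contour integrals, as in [GP] for $\theta=1$ and [Cu] for Jack polynomials, or Jack expansions, as in [BR] for Bessel functions.

The analytic steps at the end are those of [OO1] and [OO2]: positive definiteness, comparison of the second and fourth moments, and compactness. The positivity itself is a known fact [Ma, §11]. Proofs of all these are included.

What is new here is the choice of the combinations $H_r$, the uniform Theorem 2.6, and the computation of the limiting eigenvalues from approximate eigenvectors in Proposition 3.1.

## 2. Dunkl operators and exponential formula

### 2A. The operators $H_r$

In this subsection $n,a,b$ are fixed. Let $\partial_i=\partial/\partial y_i$, and let $\sigma_{ij}$ interchange $y_i$ and $y_j$. On $\mathbb R[y_1,\dots,y_n]$ define
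$$
D_i=\partial_i+\theta\sum_{j\ne i}\frac{1-\sigma_{ij}}{y_i-y_j},\qquad
Q_i=D_i\circ y_i(1+y_i)+(a+b)y_i+a,\qquad L_i=Q_iD_i .
$$
Put $\kappa=a+b+1-\theta$ and $\omega=\theta n(\theta n+\kappa)$. For $r\ge1$ set
$$
H_r=\sum_{i=1}^nL_i(L_i-\omega)^{r-1}=\sum_{i=1}^nQ_i(D_iQ_i-\omega)^{r-1}D_i .
$$
These operators commute with permutations, so they preserve symmetric polynomials. The shift by $\omega$ is chosen to cancel a constant term in §2B.

**Lemma 2.1.** *The operators $L_i$, and hence the $H_r$, are symmetric with respect to $\langle\cdot,\cdot\rangle$.*

*Proof.* Let $f,g$ be polynomials and $h=y_i(1+y_i)f$. Since
$$
\partial_i\log w=\frac a{y_i}+\frac b{1+y_i}+\sum_{j\ne i}\frac{2\theta}{y_i-y_j},
$$
we have
$$
(g\,Q_if+h\,D_ig)\,w=\partial_i(hgw)-\theta\sum_{j\ne i}\frac{g\,\sigma_{ij}h+h\,\sigma_{ij}g}{y_i-y_j}\,w .
$$
All terms are integrable. Indeed, as $a,b\ge-\frac12$, the measure $w\,dy/|y_i-y_j|$ is dominated by $|\sin\frac{t_i-t_j}2\sin\frac{t_i+t_j}2|^{2\theta-1}dt$.

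The first term on the right has integral zero, because $hgw$ is absolutely continuous in $y_i$ and vanishes at $y_i=-1,0$. The $j$th term of the sum has integral zero because it is odd under $\sigma_{ij}$. Thus $\langle Q_if,g\rangle=-\langle h,D_ig\rangle$. Replacing $f$ by $D_if$ gives
$$
\langle L_if,g\rangle=-\langle y_i(1+y_i)D_if,\,D_ig\rangle,
$$
which is symmetric in $f$ and $g$. $\square$

Given a partition $\lambda$, put $u=\lambda/n\in\mathbb R^n$ and $\tau_n=2\theta+\kappa/n$. Let $\mathbf 1$ be the column vector of ones, and define an $n\times n$ matrix $N$ by
$$
(Nv)_i=\Big(u_i-\frac{\theta i}n\Big)v_i-\frac\theta n\sum_{j>i}v_j .
$$

**Proposition 2.2.** *We have $H_r\mathcal J_\lambda=n^{2r}E_r\,\mathcal J_\lambda$, where*
$$
E_r=E_r(\lambda)=\mathbf 1^{\mathsf T}(N+\tau_n)\Big(N(N+\tau_n)+\frac\theta n\,u\mathbf 1^{\mathsf T}\Big)^{r-1}u . \tag{2.1}
$$

*Proof.* We follow leading terms in the lexicographic order. The leading term of a rational function is the ratio of those of its numerator and denominator. The notation $f=cy^\nu+\cdots$ means that $f-cy^\nu$ is zero or has leading monomial below $y^\nu$; the value $c=0$ is allowed. For example, both $y_i/(y_i-y_j)$ and $(1+y_i)/(y_i-y_j)$ equal $1+\cdots$ if $i<j$, and $0\cdot1+\cdots$ if $i>j$.

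Let $f_1,\dots,f_n$ be polynomials with $\sigma f_i=f_{\sigma(i)}$ for all permutations $\sigma$. The families $g_i=y_iD_if_i$ and $L_if_i$ inherit this property, and
$$
g_i=y_i\partial_if_i+\theta\sum_{j\ne i}\frac{y_i(f_i-f_j)}{y_i-y_j},
$$
$$
L_if_i=\partial_i\big((1+y_i)g_i\big)+\theta\sum_{j\ne i}\frac{(1+y_i)g_i-(1+y_j)g_j}{y_i-y_j}+\Big(a+b+\frac a{y_i}\Big)g_i .
$$
Suppose that $f_i=v_iy^\lambda+\cdots$ for all $i$. Then these formulas give $g_i=(Uv)_iy^\lambda+\cdots$ and $L_if_i=(VUv)_iy^\lambda+\cdots$, where
$$
(Uv)_i=\lambda_iv_i+\theta\sum_{j>i}(v_i-v_j),\qquad
(Vv)_i=(\lambda_i+a+b+1)v_i+\theta\sum_{j\ne i}v_{\min(i,j)} .
$$
Start with $f_1=\dots=f_n=f$, where $f=y^\lambda+\cdots$ is symmetric, and iterate. We obtain
$$
H_rf=\big(\mathbf 1^{\mathsf T}V(UV-\omega)^{r-1}U\mathbf 1\big)\,y^\lambda+\cdots . \tag{2.2}
$$
Directly from the definitions,
$$
U=n(N+\theta),\qquad U\mathbf 1=nu,\qquad V=U+\kappa+\theta\mathbf 1\mathbf 1^{\mathsf T}.
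$$
Hence $\mathbf 1^{\mathsf T}V=n\mathbf 1^{\mathsf T}(N+\tau_n)$ and
$$
UV-\omega=(U-\theta n)(U+\theta n+\kappa)+\theta n\,u\mathbf 1^{\mathsf T}
=n^2N(N+\tau_n)+\theta n\,u\mathbf 1^{\mathsf T}.
$$
So the coefficient in (2.2) is $n^{2r}E_r$.

Let $\mathcal P$ be the space of symmetric polynomials all of whose monomials are below $y^\lambda$. It is spanned by the $\mathcal J_\nu$ with $\nu$ lexicographically smaller than $\lambda$, so $\mathcal J_\lambda\perp\mathcal P$. By (2.2), which holds for every partition, $H_r$ preserves $\mathcal P$ and $(H_r-n^{2r}E_r)\mathcal J_\lambda\in\mathcal P$. By Lemma 2.1 the latter polynomial is also orthogonal to $\mathcal P$, so it is zero. $\square$

We record for later use that
$$
\big(\mathbf 1^{\mathsf T}(N+\tau_n)\big)_j=u_j+\frac{2\theta(n-j)+a+b+1}n . \tag{2.3}
$$
In particular $n^2E_1=(\lambda,\lambda+2\rho)$, where $2\rho=\sum_{\xi>0}k_\xi\xi$ and $(\cdot,\cdot)$ is the Euclidean product.

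**Proposition 2.3.** *All the coefficients $K_{\lambda\nu}$ are nonnegative. Thus (1.1), as a function of $t$, is the characteristic function of a finitely supported random vector in $\mathbb Z^k$.*

*Proof.* We use the usual recursion of Freudenthal type. On symmetric polynomials,
$$
H_1=w^{-1}\sum_i\partial_i\circ y_i(1+y_i)w\,\partial_i
=-\mathfrak w^{-1}\sum_i\partial_{t_i}\circ\mathfrak w\,\partial_{t_i}
=-\sum_i\partial_{t_i}^2+\sum_{\xi>0}k_\xi\frac{1+z^{-\xi}}{1-z^{-\xi}}\,\partial_\xi ,
$$
where $\partial_\xi z^\nu=(\xi,\nu)z^\nu$. Expand each fraction as $1+2\sum_{l\ge1}z^{-l\xi}$ and take the coefficient of $z^\nu$ in $H_1\mathcal J_\lambda=(\lambda,\lambda+2\rho)\mathcal J_\lambda$. The result is
$$
\big[(\lambda-\nu,\lambda-\nu)+2(\lambda-\nu,\nu+\rho)\big]K_{\lambda\nu}
=2\sum_{\xi>0}\sum_{l\ge1}k_\xi\,(\xi,\nu+l\xi)\,K_{\lambda,\nu+l\xi}.
$$
By invariance and triangularity, it suffices to treat partitions $\nu\ne\lambda$ for which $\lambda-\nu$ is a sum of positive roots. Both $\nu$ and $\rho$ pair nonnegatively with every positive root. So the bracket is positive, $(\xi,\nu+l\xi)>0$, and $\nu+l\xi$ is longer than $\nu$. Only finitely many coefficients are nonzero, and the claim follows by descending induction on $(\nu,\nu)$. $\square$

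### 2B. Asymptotics of the operators

From now on $a=a_n$ and $b=b_n$, so $\tau_n\to\tau$.

Let $\Lambda=\mathbb R[p_1,p_2,\dots]$. Adjoin one more variable $y$ and grade $\Lambda[y]$ by $\deg p_r=r$, $\deg y=1$. Under the substitution $y\mapsto y_i$, $p_r\mapsto y_1^r+\dots+y_n^r$, the operator $D_i$ corresponds to the operator $D$ on $\Lambda[y]$ given by
$$
D(y^mg)=y^m\sum_{r\ge1}ry^{r-1}\frac{\partial g}{\partial p_r}+(1-\theta)my^{m-1}g+\theta g\sum_{l=0}^{m-1}p_l\,y^{m-1-l},\qquad g\in\Lambda, \tag{2.4}
$$
where $p_0=n$. This follows from the chain rule and the expansion of $(y_i^m-y_j^m)/(y_i-y_j)$.

Likewise, $Q_i$ corresponds to $Q=D\circ y(1+y)+(a+b)y+a$. Summation over $i$ corresponds to the map $\Sigma:y^mg\mapsto p_mg$. Hence $H_r$ corresponds to the operator
$$
\widehat H_r=\Sigma\,Q\,(DQ-\omega)^{r-1}D:\ \Lambda\to\Lambda .
$$

**Proposition 2.4.** *The operator $\widehat H_r$ lowers degree by at most $r$, and*
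$$
n^{-2r}\widehat H_r\ \longrightarrow\ r\,\theta^{r-1}(\theta+\bar a)^r\,\frac{\partial}{\partial p_r}\qquad(n\to\infty),
$$
*in the sense that each matrix entry in the basis $p_\nu=p_{\nu_1}p_{\nu_2}\cdots$ converges.*

*Proof.* The operator $D$ lowers degree by one, while $Q$ and $\Sigma$ do not lower it. This gives the first claim. None of the three raises degree by more than one, and the subspaces of bounded degree are finite-dimensional. So we may pass to the limit factor by factor.

Let $\pi f=f|_{y=0}$ and $Sf=(f-\pi f)/y$. The operators $D$ and $\Sigma$ depend on $n$ only through $p_0$. Therefore $n^{-1}D\to\theta S$ and $n^{-1}\Sigma\to\pi$. Since $S\circ y=1$, it follows that
$$
n^{-1}Q\to(\theta+\bar a)+(\theta+\bar a+\bar b)y,\qquad
n^{-2}DQ\to\theta(\theta+\bar a)S+\theta(\theta+\bar a+\bar b).
$$
The last constant is exactly $\lim\omega/n^2$. The rightmost factor $D$ in $\widehat H_r$ acts on $\Lambda$, where it equals $\sum_l ly^{l-1}\partial/\partial p_l$ for every $n$. Thus
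$$
n^{-2r}\widehat H_r=\frac\Sigma n\cdot\frac Qn\cdot\Big(\frac{DQ-\omega}{n^2}\Big)^{r-1}D
\ \longrightarrow\ \theta^{r-1}(\theta+\bar a)^r\,\pi S^{r-1}\sum_{l\ge1}ly^{l-1}\frac{\partial}{\partial p_l}.
$$
It remains to note that $\pi S^{r-1}$ extracts the coefficient of $y^{r-1}$. $\square$

### 2C. Exponential formula

Let $\lambda=\lambda(n)$ be an arbitrary sequence of partitions with at most $n$ parts. We suppress $n$ in the notation and put
$$
s_r=\frac{E_r}{r\,\theta^{r-1}(\theta+\bar a)^r},\qquad R=1+\sum_iu_i(1+u_i).
$$
The number $R$ measures the size of $\lambda$ and need not stay bounded. All $O$ and $o$ symbols refer to $n\to\infty$.

**Lemma 2.5.** *For each $r$ we have $s_r=O(R^r)$. Moreover, $s_1\ge c(R-1)$ for $n\ge2$, with a constant $c>0$.*

*Proof.* Give $\mathbb R^n$ the norm $\|v\|=\sum(1+u_i)|v_i|$, so that $\|u\|=R-1$. The corresponding operator norm can be computed on basis vectors. From
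$$
N\varepsilon_j=\Big(u_j-\frac{\theta j}n\Big)\varepsilon_j-\frac\theta n(\varepsilon_1+\dots+\varepsilon_{j-1}) \tag{2.5}
$$
we get $\|N\|\le u_1+\theta+\theta(1+u_1)=O(R^{1/2})$. Also $\|u\mathbf 1^{\mathsf T}\|\le R$, and by (2.3) the functional $\mathbf 1^{\mathsf T}(N+\tau_n)$ has norm $O(1)$. So (2.1) gives $E_r=O(R^r)$.

The sequences $u_j$ and $n-j$ are both nonincreasing, so $\sum u_j(n-j)\ge\frac{n-1}2\sum u_j$. Together with (2.3) and $a+b+1\ge0$, this gives $E_1\ge\sum u_j^2+\frac\theta2\sum u_j$. $\square$

Write $\Phi_\lambda$ as a polynomial in the power sums $p_1,\dots,p_n$ of $y_1,\dots,y_n$:
$$
\Phi_\lambda=\sum_\nu c_\nu p_\nu,\qquad c_\varnothing=1 .
$$
The next theorem compares $c_\nu$ with the coefficient of $p_\nu$ in $\exp(\sum s_rp_r)$.

**Theorem 2.6.** *For each fixed partition $\nu=(1^{m_1}2^{m_2}\cdots)$,*
$$
c_\nu=\prod_r\frac{s_r^{m_r}}{m_r!}+o(R^{|\nu|}).
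$$
*In particular, $c_\nu=O(R^{|\nu|})$.*

*Proof.* Regard $\sum c_\nu p_\nu$ as an element of $\Lambda$. Specialization to $n$ variables preserves the grading and is injective in degrees at most $n$. By Proposition 2.2, the identity
$$
n^{-2r}\widehat H_r\sum c_\nu p_\nu=E_r\sum c_\nu p_\nu \tag{2.6}
$$
therefore holds in $\Lambda$ in those degrees.

We use induction on $m=|\nu|$, the case $m=0$ being trivial. Let $n\ge m\ge1$ and $M=\max_{|\mu|\le m}|c_\mu|$. Choose a part $r$ of $\nu$, and let $\nu^-$ be $\nu$ with this part removed. Take the coefficient of $p_{\nu^-}$ in (2.6). By Proposition 2.4, only the finitely many $c_\mu$ with $|\mu|\le m$ contribute, and we obtain
$$
m_r\,c_\nu=s_r\,c_{\nu^-}+o(M). \tag{2.7}
$$
By Lemma 2.5 and the induction hypothesis, $s_rc_{\nu^-}=O(R^m)$. The $c_\mu$ with $|\mu|<m$ are $O(R^m)$ as well. Applying (2.7) to all $\nu$ of size $m$, we find $M\le O(R^m)+o(M)$, whence $M=O(R^m)$.

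The error in (2.7) is thus $o(R^m)$. Substituting the formula for $c_{\nu^-}$ and using $s_r=O(R^r)$ completes the induction. $\square$

## 3. Sufficient conditions of regularity

In this section $\{\lambda(n)\}$ is a VK sequence, so $R=O(1)$. All the arguments apply equally when $n$ runs through a subsequence.

By Theorem 2.6 we need the limits of the eigenvalues. These can be found because the rows and the columns of $\lambda$ give approximate eigenvectors of $N$.

**Proposition 3.1.** *For every polynomial $q$,*
$$
\mathbf 1^{\mathsf T}q(N)u\ \longrightarrow\ \gamma\,q(0)+\sum_i\alpha_i\,q(\alpha_i)+\sum_i\beta_i\,q(-\theta\beta_i).
$$

*Proof.* For $q=1$ this is the definition of $\gamma$. Let $q(x)=x^m$ with $m\ge1$. We use the $\ell^1$ norm $|\cdot|_1$, in which $u$ and $N$ are bounded uniformly in $n$.

Let $d=O(\sqrt n)$ be the side of the largest square contained in the diagram of $\lambda$. Cut the diagram into its first $d$ columns and what remains of its first $d$ rows:
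$$
u=\sum_{i\le d}\big(v^{(i)}+\tilde v^{(i)}\big),\qquad
v^{(i)}=\frac{\lambda_i-d}n\,\varepsilon_i,\qquad
\tilde v^{(i)}=\frac{\varepsilon_1+\dots+\varepsilon_{\lambda'_i}}n .
$$
By the definition of $N$, we have $N(\varepsilon_1+\dots+\varepsilon_l)=\sum_{j\le l}(u_j-\theta l/n)\varepsilon_j$. This and (2.5) give
$$
\big|Nv^{(i)}-u_iv^{(i)}\big|_1\le\frac{2\theta d}n\,u_i,\qquad
\Big|N\tilde v^{(i)}+\frac{\theta\lambda'_i}n\,\tilde v^{(i)}\Big|_1\le\frac{|u|_1}n .
$$
The sum of these errors over $i\le d$ is $O(d/n)=o(1)$. For bounded scalars $x$, the matrix $N^m-x^m$ is a bounded matrix times $N-x$. Hence
$$
\mathbf 1^{\mathsf T}N^mu=\sum_{i\le d}\frac{\lambda_i-d}n\Big(\frac{\lambda_i}n\Big)^m+\sum_{i\le d}\frac{\lambda'_i}n\Big(-\frac{\theta\lambda'_i}n\Big)^m+o(1).
$$
Regard the terms with $i>d$ as zero. For fixed $i$, the $i$th terms of the two sums tend to $\alpha_i^{m+1}$ and $\beta_i(-\theta\beta_i)^m$. Here we use that $i\le d$ for large $n$ whenever $\alpha_i$ or $\beta_i$ is positive. Since $\lambda_i,\lambda'_i\le|\lambda|/i$, these terms are $O(i^{-2})$ uniformly in $n$. Dominated convergence finishes the proof. $\square$

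**Theorem 3.2.** *For each $k$, the Taylor coefficients of (1.1) at $t=0$ converge to those of $\phi(y_1)\cdots\phi(y_k)$.*

*Proof.* In (2.1), the matrix $\frac\theta nu\mathbf 1^{\mathsf T}$ has $\ell^1$ operator norm $O(1/n)$, and $\tau_n\to\tau$. So
$$
E_r=\mathbf 1^{\mathsf T}N^{r-1}(N+\tau)^ru+o(1).
$$
Proposition 3.1 with $q(x)=x^{r-1}(x+\tau)^r$ shows that $s_r\to\bar s_r$, where
$$
\bar s_1=G+\theta\sum_iA_i+\sum_iB_i,\qquad
\bar s_r=\frac\theta r\sum_iA_i^r+\frac{(-1)^{r-1}}r\sum_iB_i^r\quad(r\ge2).
$$
These are the Taylor coefficients of $\log\phi(y)$ at $0$.

By Theorem 2.6, $\sum c_\nu p_\nu$ converges to $\exp(\sum\bar s_rp_r)$ in each degree. For $p_r=y_1^r+\dots+y_k^r$, the latter series is $\phi(y_1)\cdots\phi(y_k)$. The substitution $y_j=-\sin^2(t_j/2)$ has no constant term, so it preserves coefficientwise convergence. $\square$

**Corollary 3.3.** *The functions (1.1) converge to $\phi(y_1)\cdots\phi(y_k)$ uniformly on $\mathbb T^k$.*

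*Proof.* Denote the functions (1.1) by $F_n(t)$ and the proposed limit by $F(t)$. The function $F$ is real-analytic on $\mathbb R^k$. By Proposition 2.3 and the Cauchy–Schwarz inequality, for every multi-index $m$,
$$
\sup_t|\partial^mF_n(t)|\le|\partial^{2m}F_n(0)|^{1/2}.
$$
By Theorem 3.2 the right side tends to $|\partial^{2m}F(0)|^{1/2}$. This is at most $C^{|m|+1}m!$ for some $C$, by Cauchy's estimates and the inequality $(2m)!\le4^{|m|}(m!)^2$.

By the Arzelà–Ascoli theorem, every subsequence of $\{F_n\}$ has a further subsequence that converges uniformly together with all derivatives. Its limit $\widetilde F$ satisfies $\sup|\partial^m\widetilde F|\le C^{|m|+1}m!$, so it is real-analytic. It has the same Taylor series at $0$ as $F$. Hence $\widetilde F=F$, and the whole sequence converges to $F$. $\square$

**Remark 3.4.** The value of $G$ can be checked against an exact formula. The constant term of (2.6) for $r=1$ reads
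$$
c_{(1)}=\frac{\sum_j\lambda_j\big(\lambda_j+2\theta(n-j)+a+b+1\big)}{n\big(\theta(n-1)+a+1\big)} .
$$
For square diagrams of side $\lfloor\sqrt n\rfloor$ we have $\alpha_i=\beta_i=0$ and $\gamma=1$, and this ratio tends to $\tau/(\theta+\bar a)=G$. The factor printed in [OO2, (1.11)] would require the limit $2$. Proposition 3.2 and formula (3.5) of [OO2] also lead to $G$.

## 4. Necessary conditions of regularity

We first prove two lemmas. For an arbitrary sequence $\{\lambda(n)\}$, let $X_n$ be the integer-valued random variable whose characteristic function is (1.1) with $k=1$. It exists by Proposition 2.3.

**Lemma 4.1.** *We have $R=O(1+\mathbb EX_n^2)$ and $\mathbb EX_n^4=O\big((1+\mathbb EX_n^2)^2\big)$.*

*Proof.* The characteristic function equals $1+c_{(1)}y+(c_{(2)}+c_{(1,1)})y^2+O(y^3)$, where $y=-t^2/4+t^4/48+O(t^6)$ as $t\to0$. Therefore
$$
\mathbb EX_n^2=\tfrac12c_{(1)},\qquad \mathbb EX_n^4=\tfrac12c_{(1)}+\tfrac32\big(c_{(2)}+c_{(1,1)}\big).
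$$
By Theorem 2.6 and Lemma 2.5, $c_{(1)}\ge c(R-1)-o(R)$, which gives the first bound. Theorem 2.6 also shows that $\mathbb EX_n^4=O(R^2)$, which gives the second. $\square$

**Lemma 4.2.** *The germ of $\phi$ at $0$ determines the VK parameters.*

*Proof.* The logarithmic derivative
$$
\frac{\phi'(y)}{\phi(y)}=G+\sum_i\frac{\theta A_i}{1-A_iy}+\sum_i\frac{B_i}{1+B_iy}
$$
extends to a meromorphic function on $\mathbb C$. Its positive poles and their residues give the nonzero $A_i$ with multiplicities. Its negative poles give the nonzero $B_i$ in the same way. Then $G$, and hence $\gamma$, is determined too.

Since $\tau\ge2\theta$, the function $x(\tau+x)$ is strictly increasing on $[0,\infty)$, and $x(\tau-\theta x)$ is strictly increasing on $[0,1]$. So we recover the nonincreasing sequences $\alpha$ and $\beta$. $\square$

**Theorem 4.3.** *If $\{\lambda(n)\}$ is minimally regular or infinitesimally regular, then it is a VK sequence.*

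*Proof. Step 1.* We show that $\mathbb EX_n^2$ is bounded. In the infinitesimally regular case it converges.

In the minimally regular case, the $X_n$ form a tight family by Lévy's continuity theorem. By Lemma 4.1 there is a constant $C$ such that, for every $T>0$,
$$
\mathbb EX_n^2\le T^2+(\mathbb EX_n^4)^{1/2}\,\mathbb P(|X_n|>T)^{1/2}
\le T^2+C(1+\mathbb EX_n^2)\,\mathbb P(|X_n|>T)^{1/2}.
$$
Choose $T$ so that $C\,\mathbb P(|X_n|>T)^{1/2}\le\frac12$ for all $n$. Then $\mathbb EX_n^2\le2T^2+1$.

*Step 2.* By Step 1 and Lemma 4.1, $|\lambda(n)|/n\le R=O(1)$. So all the ratios in Definition 1.2 are bounded, and by a diagonal argument every subsequence has a VK subsequence. It suffices to show that any two VK subsequences have the same parameters.

Let $\phi$ and $\tilde\phi$ be their functions (1.2). In the minimally regular case, $\phi=\tilde\phi$ on $[-1,0]$ by Corollary 3.3. In the infinitesimally regular case, the analytic functions $\phi(-\sin^2(t/2))$ and $\tilde\phi(-\sin^2(t/2))$ have the same Taylor series by Theorem 3.2, so again $\phi=\tilde\phi$ on $[-1,0]$. Thus the germs at $0$ coincide, and Lemma 4.2 applies. $\square$

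*Proof of Theorem 1.3.* A VK sequence is infinitesimally regular by Theorem 3.2. It is regular, with the limit stated in (ii), by Corollary 3.3. A regular sequence is clearly minimally regular. Finally, Theorem 4.3 shows that minimal regularity and infinitesimal regularity each imply the VK conditions. $\square$
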